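\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Sharp sparsity thresholds for two-step estimation of high dimensional additive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse additive model can be estimated by first selecting variables and then refitting them with Sobolev penalties. Kato (2012) bounded the $L_2$-risk of the refitted estimator for an arbitrary selection rule, under a growth condition that is quadratic in the number $k$ of true and selected variables. We prove his bound, with subgaussian errors, under the condition $k\log(2k)\log d\lesssim n\lambda^{1/\nu}$, where $d$ is the dimension, $\nu$ the smoothness and $\lambda$ the penalty level. We show that this condition is necessary, including both logarithms. We then determine what happens beyond the threshold. Over dependent designs with well-behaved sparse eigenvalues, the minimax rate for $s$ nonzero components is
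\[
s\,n^{-2\nu/(2\nu+1)}+\frac{s\log d}{n}+s\Big(\frac{s\log d}{n}\Big)^{2\nu}.
\]
The last term is absent from the familiar rate, and can diverge while the other two vanish. A two-step estimator attains this rate when the errors only have bounded conditional variance.
\end{abstract}

\section{Introduction}

We observe i.i.d.\ pairs $(y_i,\bm z_i)\in\mathbb R\times[0,1]^d$, $1\le i\le n$, from the additive model
\begin{equation}\label{model}
y_i=c^*+g^*(\bm z_i)+u_i,\qquad g^*(\bm z)=\sum_{j=1}^d g_j^*(z_j),\qquad \E[u_i\mid\bm z_i]=0 .
\end{equation}
Each $g_j^*$ satisfies $\E[g_j^*(z_{1j})]=0$ and lies in the Sobolev space $\G=W_2^\nu([0,1])$, where $\nu$ is a positive integer. The set $T^*$ of nonzero components has size $s^*$, which is small compared with $d$. Put
\[
I(f)^2:=\int_0^1 f^{(\nu)}(z)^2dz,\qquad \epsilon:=n^{-\nu/(2\nu+1)},\qquad \delta:=\max\Big\{\epsilon,\sqrt{\frac{\log d}{n}}\Big\}.
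\]

Estimators that penalize sparsity and roughness at once have been studied in \cite{MGB,KY,RWY,SS,TZ}, and the benchmark for their squared $L_2$-risk is $s^*\delta^2$. To avoid their shrinkage bias, Kato \cite{Kato}, following the analysis of linear models in \cite{BC}, separated the two tasks. A first step selects a set $\hat T$, and a second step computes a penalized least squares fit $\tilde g$ on $\hat T$ with roughness penalty $\lambda^2\sum_jI(g_j)^2$. In a canonical situation, his main theorem reads
\begin{equation}\label{kato}
\|\tilde g-g^*\|_2^2\lesssim_p s^*\lambda^2+|\hat T\setminus T^*|\delta^2+\Big\|\sum_{j\in T^*\setminus\hat T}g_j^*\Big\|_2^2 .
\end{equation}
The selection rule is arbitrary. However, the errors must be bounded or Gaussian, and the order $k$ of $|T^*\cup\hat T|$ must satisfy
\begin{equation}\label{C6}
k^2\max\{n^{1/(2\nu+1)},\log d\}=o(n^{2\nu/(2\nu+1)}).
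\end{equation}
A quadratic restriction of this kind is not peculiar to two-step estimation. For dependent covariates and without a bound on $\|g^*\|_\infty$, the weakest growth condition known to us under which any estimator attains $s^*\delta^2$ is that of Tan and Zhang \cite{TZ}:
\begin{equation}\label{TZ}
(s^*)^2\log d=o(n\delta^{1/\nu}).
\end{equation}
One would like to know whether such conditions can simply be dropped. We show that they can be weakened from quadratic to essentially linear, that they cannot be dropped, and where exactly the thresholds lie.

Our first result is that (\ref{kato}) holds for every selection rule, every $\lambda\gtrsim\epsilon$ tending to zero, and subgaussian errors, provided that
\begin{equation}\label{new}
k\log(2k)\log d\lesssim n\lambda^{1/\nu}.
\end{equation}
Our second result is that (\ref{new}) is necessary: if it is violated by any diverging factor, then the generic bound fails for some well-conditioned design and some selection rule.

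Our third result concerns all estimators. Over well-conditioned dependent designs, the minimax rate for $s$ nonzero components is $s\rho^2$, where
\begin{equation}\label{rho}
\rho:=\max\Big\{\delta,\Big(\frac{s\log d}{n}\Big)^{\nu}\Big\},
\end{equation}
and a two-step estimator attains it. So the benchmark $s\delta^2$ is attainable if and only if $s\log d\lesssim n\delta^{1/\nu}$.

For illustration, let $\nu=2$ and let $d$ be polynomial in $n$. Condition (\ref{C6}) allows $o(n^{3/10})$ components and (\ref{TZ}) allows $o(n^{2/5}/\sqrt{\log n})$. The true limits are $n^{4/5}/\log^2n$ for the generic bound with $\lambda\asymp\epsilon$, and $n^{4/5}/\log n$ for the benchmark rate.

Section 2 defines the estimators. Section 3 states the results and relates them to earlier work, and Section 4 concludes. The generic bound is proved in Section 5. The remaining proofs are in the appendices.

\medskip
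\noindent{\bf Notation}: All parameters other than $\nu$ and the stated constants may depend on $n$, and limits are taken as $n\to\infty$. We write $a\lesssim b$ for $a=O(b)$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\lesssim_pb$ for $a=O_p(b)$. The law of $\bm z_1$ and the empirical law of the $\bm z_i$ are $P$ and $P_n$, and their $L_2$ norms are $\|\cdot\|_2$ and $\|\cdot\|_{2,n}$. A function with subscript $j$ is evaluated at the $j$th coordinate. The symbol $\int$ without a measure refers to Lebesgue measure on $[0,1]$. For $T\subset\{1,\dots,d\}$, $\G^T$ is the space of functions $g=c+\sum_{j\in T}g_j$ with $c\in\mathbb R$ and $g_j\in\G$. We put $J(g):=\sum_jI(g_j)^2$ and $g^*_T:=\sum_{j\in T}g_j^*$.

\section{Two-step estimation}

The procedure of \cite{Kato} has the following form.

\medskip
\noindent{\bf First step}: Choose a set $\hat T\subset\{1,\dots,d\}$ by any rule.

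\medskip
\noindent{\bf Second step}: Let $\tilde f$ be any minimizer over $f\in\G^{\hat T}$ of
\begin{equation}\label{pl}
\frac1{2n}\sum_{i=1}^n\{y_i-f(\bm z_i)\}^2+\lambda^2J(f),
\end{equation}
and estimate $g^*$ by $\tilde g:=\tilde f-P_n\tilde f$.

\medskip
Only the minimax upper bound needs a particular first step. We describe it after two preliminaries that are also used in the proofs. First, the Sobolev embedding, rescaled to subintervals of length $h$, gives a constant $C_\nu\ge1$ such that
\begin{equation}\label{sob}
\|f\|_\infty^2\le\frac{C_\nu}{h}\Big\{\int f^2+h^{2\nu}I(f)^2\Big\},\qquad f\in\G,\quad 0<h\le1 .
\end{equation}
The second preliminary is a combination of exponential weights and projected gradient steps.

\medskip
\noindent{\bf Descent recursion}: Let $H_1,\dots,H_d$ be separable Hilbert spaces, with norms denoted by $|\cdot|$. For $g,x\in\prod_jH_j$ put $\langle g,x\rangle:=\sum_j\langle g_j,x_j\rangle$, and let $\mathcal B:=\{g:\sum_j|g_j|\le1\}$. Fix $\ell\ge\log d$ and a function $\psi:\mathbb R\to(0,\infty)$. A state consists of a probability vector $(p_j)$ and points $v_j$ in the unit balls of the $H_j$. Its predictor is $f:=(p_jv_j)_j\in\mathcal B$. Initially $p_j=1/d$ and $v_j=0$. An update with input $(a,x)\in\mathbb R\times\prod_jH_j$ is
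\begin{equation}\label{rec}
b_j:=a\langle v_j,x_j\rangle,\qquad p_j\leftarrow\frac{p_j\psi(b_j)}{\sum_{j'}p_{j'}\psi(b_{j'})},\qquad v_j\leftarrow\Pi_j(v_j+ax_j/\ell),
\end{equation}
where $\Pi_j$ is the projection onto the unit ball of $H_j$.

\medskip
\noindent{\bf Multistage selection}: Let $s\ge s^*$ be given, let $\rho$ be as in (\ref{rho}), and put $L:=\lfloor\log_2(1/\rho)\rfloor$. We work with tuples $g=(g_j)$ such that $\int g_j=0$, and write $\|g\|_*^2:=\sum_j\int g_j^2$. Start from $g^{(0)}=0$. Stage $l=0,\dots,L$ has parameters
\begin{gather*}
r=2^{-l},\qquad N=\Big\lfloor\frac{n}{8(L-l+1)^2}\Big\rfloor,\qquad B=4sr,\qquad M=4C_\nu r^{-1/\nu},\\
\ell=\log d,\qquad\gamma=\min\Big\{\frac1{3BM},\frac{\ell}{\sqrt{N(M+\ell)}}\Big\}.
\end{gather*}
It uses the spaces $H_j=\{v\in\G:\int v=0\}$ with $|v|^2=\int v^2+r^2I(v)^2$, and proceeds as follows.
\begin{enumerate}
\item Form $N$ pairs of observations not used before. If the $t$th pair is $(y,\bm z),(y',\bm z')$, put $Y_t=y-y'$ and let $x_{tj}\in H_j$ represent the functional $v\mapsto v(z_j)-v(z_j')$.
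\item Run (\ref{rec}) from its initial state with $\psi(b)=1+b+b^2/2$ and inputs $(a_t,x_t)$, $1\le t\le N$. Here $a_t=\gamma\{Y_t-\langle g^{(l)}+Bf_t,x_t\rangle\}$, and $f_t$ is the predictor before the $t$th update. Put $\bar g=g^{(l)}+(B/N)\sum_tf_t$.
\item Keep the $s$ components of $\bar g$ with the largest $\int\bar g_j^2$. Project the result in $\|\cdot\|_*$ onto the closed convex set $\mathcal K:=\{g:\sum_jI(g_j)\le s\}$. Take this projection as $g^{(l+1)}$ if its $\|\cdot\|_*$-distance from $g^{(l)}$ is at most $2\sqrt s\,r$. Otherwise put $g^{(l+1)}=g^{(l)}$.
\end{enumerate}
The selected set is $\hat T^0:=\{j:g_j^{(L+1)}\ne0\}$.

\begin{remark}
The stages use at most $n/2$ observations in total. Projection onto $\mathcal K$ leaves zero components equal to zero. Hence each $g^{(l)}$ lies in $\mathcal K$ and has at most $s$ nonzero components.
\end{remark}

\section{Theoretical study}

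\subsection{Basic conditions}

\begin{description}
\item[(A1)] The observations are i.i.d.\ and follow (\ref{model}), with centered $g_j^*\in\G$.
\item[(A2)] For a constant $\sigma_u$, $\E[e^{tu_1}\mid\bm z_1]\le e^{\sigma_u^2t^2/2}$ for all $t\in\mathbb R$.
\item[(A3)] For a constant $c_q>0$, each $z_{1j}$ has a density $q_j\ge c_q$ on $[0,1]$.
\item[(A4)] $d\ge n$ and $s^*\le n$.
\end{description}
These conditions are implied by (C1)--(C5) of \cite{Kato}. As in that paper, dependence among the covariates is measured by the smallest numbers $\alpha(T),\beta(T)\in[1,\infty]$ such that
\[
\alpha(T)^{-1}\sum_{j\in T}\|g_j\|_2^2\le\Big\|\sum_{j\in T}g_j\Big\|_2^2\le\beta(T)\sum_{j\in T}\|g_j\|_2^2
\]
for all $g_j\in\G$ with $Pg_j=0$. Put
\[
\hat k:=\alpha(T^*\cup\hat T)\,|T^*\cup\hat T| .
\]
The \emph{canonical case} is the one in which $\alpha(T^*\cup\hat T)\lesssim_p1$ and $\|g^*\|_2^2+J(g^*)\lesssim s^*$.

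\subsection{A generic bound and its exact range}

\begin{theorem}\label{thm1}
Assume (A1)--(A4). Let $\lambda\gtrsim\epsilon$, and let $k\ge1$ be a deterministic sequence with $\hat k\lesssim_pk$.

(i) Suppose that $\mu:=\{k\log(2k)(\log d)/n\}^\nu\to0$. Then, for any selection rule,
\begin{equation}\label{main}
\|\tilde g-g^*\|_2^2+\lambda^2J(\tilde g)\lesssim_p\Big(1+\frac{\mu^2}{\lambda^2}\Big)R,
\end{equation}
where
\[
R:=|T^*\cap\hat T|\epsilon^2+|\hat T\setminus T^*|\delta^2+\|g^*_{T^*\setminus\hat T}\|_2^2+\lambda^2J(g^*_{T^*\cap\hat T})+\mu^2J(g^*_{T^*\setminus\hat T})+\frac{\|g^*\|_2^2}{n}.
\]
In particular, (\ref{kato}) holds in the canonical case under (\ref{new}).

(ii) Suppose that $\hat T$ is independent of the sample used in (\ref{pl}), and that $\mu:=\{k(\log n)/n\}^\nu\to0$. Then (\ref{main}) holds with this $\mu$ and with $\epsilon$ in place of $\delta$. In this case (A2) may be weakened to $\E[u_1^2\mid\bm z_1]\le\sigma_u^2$.
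\end{theorem}

\begin{remark}
Part (i) contains Theorem 4.1 of \cite{Kato}. Under the conditions of that theorem we may take $k=(n^{2\nu/(2\nu+1)}/\log d)^{1/2}$, so that $\mu\lesssim\epsilon$. The bound $R$ also removes the factor $\alpha(T^*\cup\hat T)$ that multiplies the first two terms there, and replaces $\epsilon^2\|g^*\|_2^2$ by $\|g^*\|_2^2/n$. The extra factor $\log n$ incurred for subgaussian errors in \cite[Appendix C]{Kato} is not needed.
\end{remark}

Condition (\ref{new}) says that $\mu\lesssim\lambda$ in part (i). The next theorem shows that no weaker condition will do.

\begin{theorem}\label{thm2}
Let $d\ge n$, $\epsilon\lesssim\lambda\to0$, $\log d\lesssim n\lambda^{1/\nu}$, and $1\le k\le d^{1-c}$ for a constant $c>0$. Suppose that
\[
\frac{k\log(2k)\log d}{n\lambda^{1/\nu}}\to\infty .
\]
Then there are models satisfying (A1)--(A4), with uniform marginals and standard normal errors, and selection rules, such that for large $n$ we have $\hat k\le k$, $\alpha(T^*\cup\hat T)\le4$ and $\hat T\cap T^*=\emptyset$, while
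\[
\frac{\|\tilde g-g^*\|_2^2}{|T^*\cup\hat T|(\lambda\vee\delta)^2+\lambda^2J(g^*)+\|g^*\|_2^2}\to\infty\quad\text{in probability}.
\]
If $\lambda\gtrsim\delta$, these models belong to the canonical case, so (\ref{kato}) fails.
\end{theorem}

The side conditions are mild. The bound on $\log d$ follows from (C5) of \cite{Kato}, and $k\le d^{1-c}$ holds whenever $k\epsilon^2\le1$.

\subsection{The minimax rate}

Fix a constant $\kappa\ge3$ and an integer $K\ge2048\kappa^3$. Let $\mathcal P(s)$ be the set of distributions that satisfy (A1) and the following conditions.
\begin{description}
\item[(B1)] $s^*\le s$ and $\sum_j\{\int(g_j^*)^2+I(g_j^*)^2\}\le s$.
\item[(B2)] $\E[u_1^2\mid\bm z_1]\le\kappa$, and $\kappa^{-1}\le q_j\le\kappa$ for all $j$.
\item[(B3)] $\alpha(T)\le\kappa$ whenever $|T|\le Ks$, and $\beta(T)\le\kappa$ whenever $|T|\le s$.
\end{description}
Condition (B3) is a population sparse eigenvalue condition.

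\begin{theorem}\label{thm3}
Let $d\ge n$, $s\log d=o(n)$, and $1\le s\le d^{1-c}$ for a constant $c>0$. Let $\rho$ be as in (\ref{rho}).

(i) Compute $\hat T^0$ from one half of the sample, and compute $\tilde g$ from the other half with $\hat T=\hat T^0$ and $\lambda\asymp\rho$. Then $\|\tilde g-g^*\|_2^2\lesssim_ps\rho^2$ uniformly over $\mathcal P(s)$.

(ii) There is a constant $c'>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\hat g}\ \sup_{\mathcal P(s)}\ \Prob\{\|\hat g-g^*\|_2^2\ge c's\rho^2\}\ge\frac12,
\]
where the infimum is over all estimators. This remains true if the errors are standard normal and the design distribution is known, has uniform marginals and satisfies $\alpha(\{1,\dots,d\})\le2$.
\end{theorem}

The restrictions on $s$ hold whenever $s\delta^2\to0$, so the theorem covers the whole range in which the benchmark rate tends to zero. With $x:=s\{(\log d)/n\}^{2\nu/(2\nu+1)}$, we have $s\delta^2\le x$ and $s\rho^2=\max\{s\delta^2,x^{2\nu+1}\}$. Hence uniformly consistent estimation is possible if and only if $x\to0$. For example, if $\nu=1$, $\log d\asymp n^{1/2}$ and $s\asymp n^{2/5}$, then $s\delta^2\asymp n^{-1/10}$, whereas the minimax rate is $n^{1/5}$.

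\begin{remark}
In \cite{Kato} the design is also assumed to have full support. The designs in our lower bounds acquire this property when mixed with the uniform law on $[0,1]^d$, with weight $n^{-2}$. This preserves the marginals and the bounds on $\alpha$ and $\beta$. It changes the sample with probability at most $1/n$, and reduces squared norms by a factor of at worst $1-n^{-2}$.
\end{remark}

\subsection{Comparison with other work}

Raskutti, Wainwright and Yu \cite{RWY} established the rate $s\delta^2$ for independent covariates, and Koltchinskii and Yuan \cite{KY} attained it under a bound on $\|g^*\|_\infty$. Suzuki and Sugiyama \cite{SS} and Tan and Zhang \cite{TZ} removed both assumptions, at the price of growth conditions. Condition (\ref{TZ}) is that of Proposition 1(ii) in the arXiv version of \cite{TZ}, specialized to $W_2^\nu$. That paper treats more general function classes and uses a compatibility condition instead of (B3). Theorem \ref{thm3} shows that some growth condition is unavoidable. A recent minimax analysis for dependent designs \cite{FGL} concerns nonsparse models whose joint density is bounded above and below.

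The main tool for Theorem \ref{thm1} is a comparison of empirical and population norms, Lemma \ref{lem:norm}. It is related to the restricted isometry property of bounded systems, for which see \cite{BDJR}. For flat orthogonal matrices, the sharp sample size was recently found by Burstein, Iosevich and Krause \cite{BIK}. The idea of correcting one predictor across all amplitude levels, and counting the records of corrections, is theirs. Here the coordinates are Hilbert spaces whose envelope $M$ diverges. We let the step size depend on a local variance and weight the records accordingly. This gives $\log(2k)$ rather than $\log(2kM)$ in (\ref{new}).

The proof of Theorem \ref{thm2} embeds the Walsh subspace argument of B\l asiok et al.\ \cite{BLLMR} in an additive model. Restarted mirror descent for sparse regression appears in \cite{ANW} and, with hard thresholding, in \cite{JKT}. In our version the resolution changes with the stage, and the learning rates within and between components differ. These two features avoid a logarithmic loss. The function $1+b+b^2/2$ is taken from Catoni \cite{Catoni}.

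\section{Conclusion}

We have found the range of sparsity in which the generic bound for the second step estimator is valid, and the minimax rate on both sides of the corresponding threshold for arbitrary estimators. Two matters are left open. Our first step uses the bound $s$ in (B1), and we have not studied adaptation to it. We also do not know whether the group Lasso, used as the first step, attains $s\rho^2$ in the whole range.

\section{Proof of Theorem \ref{thm1}}

We use two lemmas. The first is proved in Appendix A.

\begin{lemma}\label{lem:norm}
Let $x_1,\dots,x_n$ be i.i.d.\ in $\prod_{j=1}^dH_j$, and let $M\ge1$. Suppose that $|x_{1j}|^2\le M$ and $\E\langle v,x_{1j}\rangle^2\le|v|^2$ for all $j$ and $v\in H_j$. Put $Q(g)=\E\langle g,x_1\rangle^2$, $Q_n(g)=n^{-1}\sum_i\langle g,x_i\rangle^2$ and
\[
Z:=\sup_{g\in\mathcal B}\max\{Q(g)-143Q_n(g),\ Q_n(g)-143Q(g)\}\ge0 .
\]
If $\theta:=M\log(2edM)/n\le1$, then $\E Z\le C\theta\log(e/\theta)$ for a universal constant $C$.
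\end{lemma}

The second lemma bounds the in-sample error and needs no condition on the design.

\begin{lemma}\label{lem:in}
Assume (A1), (A2), (A4) and $\lambda\gtrsim\epsilon$. Then
\[
\|\tilde g-g^*\|_{2,n}^2+2\lambda^2J(\tilde g)\le\inf_{g\in\G^{\hat T}}\{\|g-g^*\|_{2,n}^2+2\lambda^2J(g)\}+\Xi,
\]
where $\Xi\lesssim_p|T^*\cap\hat T|\epsilon^2+|\hat T\setminus T^*|\delta^2+(1+\|g^*\|_2^2)/n$. If $\hat T$ is independent of the sample, then $\delta$ may be replaced by $\epsilon$, and (A2) by $\E[u_1^2\mid\bm z_1]\le\sigma_u^2$.
\end{lemma}

\begin{proof}
Write $\bm u=(u_i)_i$ and $\bm f=(f(\bm z_i))_i$. For each $T$, the expression
\[
\bm u'S_T\bm u:=\sup_{f\in\G^T}\{2\bm u'\bm f-|\bm f|^2-2n\lambda^2J(f)\}
\]
is a quadratic form in $\bm u$. Its matrix depends only on the design and satisfies $0\le S_T\le I_n$. Expanding the quadratic criterion (\ref{pl}) at $c^*+g$ around its minimizer gives, for $g\in\G^{\hat T}$,
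\[
\|\tilde f-c^*-g^*\|_{2,n}^2+2\lambda^2J(\tilde f)\le\|g-g^*\|_{2,n}^2+2\lambda^2J(g)+\bm u'S_{\hat T}\bm u/n .
\]
Moreover $\|\tilde g-g^*\|_{2,n}^2\le\|\tilde f-c^*-g^*\|_{2,n}^2+(P_ng^*)^2$, and $\E(P_ng^*)^2=\|g^*\|_2^2/n$. It remains to bound $\bm u'S_{\hat T}\bm u$.

Divide $[0,1]$ into $m=\lceil n^{1/(2\nu+1)}\rceil$ equal intervals, and apply Taylor's formula to each $f_j$ on each interval. This gives $\bm f=\bm v+Db$ with $b=(f_j^{(\nu)})_{j\in T}$, so that $|b|^2=J(f)$. The vector $\bm v$ of Taylor polynomial values lies in a fixed subspace of dimension at most $1+|T|\nu m$. The remainder operator $D$ has squared Hilbert--Schmidt norm at most $n|T|m^{1-2\nu}$. If $\Pi$ is the projection onto that subspace, then $2\bm u'\bm f-|\bm f|^2\le|\Pi\bm u|^2+2\bm u'(I_n-\Pi)Db$. Maximizing over $b$ gives
\[
\bm u'S_T\bm u\le|\Pi\bm u|^2+\frac{|D^*(I_n-\Pi)\bm u|^2}{2n\lambda^2}.
\]
Therefore
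\[
\tr S_T\le1+|T|\nu m+\frac{|T|m^{1-2\nu}}{2\lambda^2}\lesssim1+|T|n\epsilon^2 .
\]
If $\hat T$ is independent of the sample, the conditional mean of $\bm u'S_{\hat T}\bm u$ is at most $\sigma_u^2\tr S_{\hat T}$, and we are done.

In general we use Gaussian linearization, as in \cite{HKZ}. Let $\bm\zeta$ be an independent standard normal vector. Conditionally on the design,
\[
\E\exp\Big(\frac{\bm u'S_T\bm u}{4\sigma_u^2}\Big)=\E\exp\Big(\frac{\bm u'S_T^{1/2}\bm\zeta}{\sqrt2\sigma_u}\Big)\le\E e^{\bm\zeta'S_T\bm\zeta/4}=\det(I_n-S_T/2)^{-1/2}\le e^{\tr S_T/2}.
\]
The weights $n^{-|T\cap T^*|}d^{-|T\setminus T^*|}$ sum to at most $e^2$. By Markov's inequality and a union bound, with probability at least $1-e^{2-t}$, every $T$ satisfies
\[
\bm u'S_T\bm u\le4\sigma_u^2\{\tfrac12\tr S_T+|T\cap T^*|\log n+|T\setminus T^*|\log d+t\}.
\]
Since $\log n\lesssim n\epsilon^2$, the lemma follows.
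\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The bound is trivial when $\hat T$ is empty, so we argue on the event that it is not. Let $S=T^*\cup\hat T$ and $h=A\mu^{1/\nu}$, where $A$ is a large constant. Then $h\le1$ for large $n$. Give $H_j=\G$ the norm $|g_j|^2=\|g_j\|_2^2+h^{2\nu}I(g_j)^2$, and let $x_{ij}$ represent evaluation at $z_{ij}$. By (\ref{sob}), $|x_{ij}|^2\le M:=C_0/h$, where $C_0=C_\nu/c_q$. Clearly $\E\langle v,x_{ij}\rangle^2\le|v|^2$.

Given $g\in\G^S$, center its components under $P$ and add the constant $Pg$ to one of them. In this representation,
\begin{equation}\label{rep}
\sum_j\|g_j\|_2^2\le\alpha(S)\|g\|_2^2,\qquad\Big(\sum_j|g_j|\Big)^2\le\hat k\{\|g\|_2^2+h^{2\nu}J(g)\}.
\end{equation}
We claim that, for $A$ large, the following holds for all large $n$ with probability as close to one as we wish:
\begin{equation}\label{equiv}
\|g\|_2^2\le286\|g\|_{2,n}^2+h^{2\nu}J(g),\qquad\|g\|_{2,n}^2\le286\|g\|_2^2+h^{2\nu}J(g)\qquad\text{for all }g\in\G^S .
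\end{equation}

In case (i), for large $A$ and $n$ we have $M\le n\le d$. Hence $\theta\le3C_0/\{Ak\log(2k)\}\le1$ in Lemma \ref{lem:norm}. As $\theta\log(e/\theta)$ is increasing on $(0,1]$, the lemma gives $k\,\E Z\le C'(\log A)/A$, where $C'$ depends only on $C_0$. So $\hat kZ\le1/2$ with the required probability. On this event, homogeneity and (\ref{rep}) yield (\ref{equiv}).

In case (ii) we use Rudelson's inequality, in the form of \cite[Theorem 3.1]{RV}. If $X_1,\dots,X_n$ are i.i.d.\ with $|X_1|\le b$ and $\|\E X_1\otimes X_1\|\le1$, then
\[
\E\Big\|\frac1n\sum_iX_i\otimes X_i-\E X_1\otimes X_1\Big\|\le Cb\sqrt{\frac{\log n}{n}},
\]
provided that the right side is less than one. The bound is free of the dimension, so it holds in a separable Hilbert space. Condition on $\hat T$, and give $\G^S$ the squared norm $\|g\|_2^2+h^{2\nu}J(g)$. By (\ref{rep}), the evaluation functionals satisfy the hypothesis with $b^2=C_0\hat k/h$. The right side is then $C\{C_0\hat k/(Ak)\}^{1/2}$, and Markov's inequality gives (\ref{equiv}).

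Now take $g=g^*_{T^*\cap\hat T}$ in Lemma \ref{lem:in}, and apply the second inequality of (\ref{equiv}) to $g^*_{T^*\setminus\hat T}$. We obtain
\[
\|\tilde g-g^*\|_{2,n}^2+\lambda^2J(\tilde g)\lesssim_pR .
\]
The first inequality of (\ref{equiv}) then gives
\[
\|\tilde g-g^*\|_2^2\lesssim_pR+\mu^2J(\tilde g)+\mu^2J(g^*)\lesssim_p(1+\mu^2/\lambda^2)R.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:norm}}

\subsection{A preliminary lemma}

The following deterministic bound combines the standard analyses of exponential weights \cite{CBL} and online gradient descent \cite{Zink}. Any $g\in\mathcal B$ can be written as $g_j=p_j^*v_j^*$, where $(p_j^*)$ is a probability vector and $|v_j^*|\le1$.

\begin{lemma}\label{lem:regret}
Run (\ref{rec}) with finitely many inputs $(a_t,x_t)$ such that $|x_{tj}|^2\le M$. Let $p_{tj},v_{tj},f_t$ denote the values before the $t$th update, and put $b_{tj}=a_t\langle v_{tj},x_{tj}\rangle$. Then, for every $g\in\mathcal B$,
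\begin{multline*}
\sum_ta_t\langle g-f_t,x_t\rangle\le\frac{3\ell}2+\sum_t\Big[\frac{Ma_t^2}{2\ell}+\sum_jp_j^*\{b_{tj}-\log\psi(b_{tj})\}\\
+\sum_jp_{tj}\{\psi(b_{tj})-1-b_{tj}\}\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Projections are contractions, so
\[
|v_{t+1,j}-v_j^*|^2\le|v_{tj}-v_j^*|^2-\frac{2a_t}{\ell}\langle v_j^*-v_{tj},x_{tj}\rangle+\frac{Ma_t^2}{\ell^2}.
\]
Summing over $t$ gives
\[
\sum_ta_t\langle v_j^*,x_{tj}\rangle\le\frac\ell2+\sum_t\Big\{b_{tj}+\frac{Ma_t^2}{2\ell}\Big\}.
\]
Since the final weight of $j$ is at most one and $\log y\le y-1$, we also have
\[
\sum_t\log\psi(b_{tj})\le\log d+\sum_t\sum_{j'}p_{tj'}\{\psi(b_{tj'})-1\}.
\]
Add the last two inequalities, average over $j$ with weights $p_j^*$, and use $a_t\langle f_t,x_t\rangle=\sum_jp_{tj}b_{tj}$.
\end{proof}

\subsection{Proof of the lemma}

{\bf Step 1: symmetrization.} We use an offset Rademacher process, as in \cite{LRS}. Let $Q_n'$ be an independent copy of $Q_n$, and let $\sigma_i$ be independent Rademacher variables. By Jensen's inequality, $\E Z\le2\E\sup_{\mathcal B}(Q_n'-143Q_n)$. Write $Q_n'-143Q_n=72(Q_n'-Q_n)-71(Q_n'+Q_n)$, and exchange the $i$th terms of the two samples according to $\sigma_i$. This gives
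\begin{equation}\label{sym}
\E Z\le\frac{288}n\,\E\sup_{g\in\mathcal B}\sum_{i=1}^n\Big(\sigma_i-\frac{71}{72}\Big)\langle g,x_i\rangle^2 .
\end{equation}

\noindent{\bf Step 2: descent through amplitude levels.} Put $\ell=\log(2edM)$ and $t_l=2^{-l}\sqrt M$ for $l\ge0$. Fix $g\in\mathcal B$, and use (\ref{rec}) with $\psi=\exp$. We make passes $l=0,1,\dots$ through the sample, keeping the state from one pass to the next. In pass $l$ we visit, in increasing order, the indices $i$ that have not been removed. With $(p,v)$ the current state and $f$ its predictor, we do the following.
\begin{enumerate}
\item[(a)] If $|\langle g-f,x_i\rangle|>t_l$, we \emph{correct} at $i$. Put
\[
w_i=\frac{1+\sum_jp_j\langle v_j,x_{ij}\rangle^2}{2M}\in\Big[\frac1{2M},1\Big],\qquad\Lambda_i=\frac14\log\frac e{w_i},\qquad l(i)=l .
\]
Update with input $(\pm\Lambda_it_l/M,\,x_i)$, using the sign of $\langle g-f,x_i\rangle$, and remove $i$.
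\item[(b)] Otherwise, if $|\langle f,x_i\rangle|>2t_l$, we put $i$ in a set $E_l$ and remove it.
\item[(c)] Otherwise we keep $i$.
\end{enumerate}
An index that survives pass $l$ has $|\langle g,x_i\rangle|\le3t_l=6t_{l+1}$, and every index has $|\langle g,x_i\rangle|\le t_0$. So an index removed in pass $l$ has $|\langle g,x_i\rangle|\le6t_l$, and an index never removed has $\langle g,x_i\rangle=0$. Also $|\langle g,x_i\rangle|>t_l$ for $i\in E_l$. With $\mathcal C$ the set of corrected indices, it follows that
\begin{equation}\label{split}
\sum_i\Big(\sigma_i-\frac{71}{72}\Big)\langle g,x_i\rangle^2\le\frac12\sum_{i\in\mathcal C}t_{l(i)}^2+\sum_{l\ge0}t_l^2\sum_{i\in E_l}\Big(\sigma_i-\frac12\Big).
\end{equation}

Apply Lemma \ref{lem:regret} to the corrections. The correction at $i$ contributes at least $\pi_i:=\Lambda_it_{l(i)}^2/M$ to the left side. On the right side, the sum with weights $p_j^*$ vanishes. Since $\Lambda_i\le\ell/4$, we have $Ma^2/(2\ell)\le\pi_i/8$. Since $|b_j|\le\Lambda_i$ and $w_i=e^{1-4\Lambda_i}$, we have
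\[
\sum_jp_j(e^{b_j}-1-b_j)\le\tfrac12e^{\Lambda_i}a^2\cdot2Mw_i=\Lambda_ie^{1-3\Lambda_i}\pi_i\le\pi_i/3 .
\]
Hence $\sum_{i\in\mathcal C}\pi_i\le3\ell$, that is,
\begin{equation}\label{budget}
\sum_{i\in\mathcal C}t_{l(i)}^2\log(e/w_i)\le12M\ell .
\end{equation}

\noindent{\bf Step 3: weighted counting.} A \emph{record of depth $l$}, denoted by $\omega$, consists of a subset $\mathcal C(\omega)$ of $\{1,\dots,n\}$, together with a pass in $\{0,\dots,l\}$ and a sign for each of its elements. Any record can be replayed through pass $l$ without reference to $g$: correct at the recorded indices in the prescribed passes and with the prescribed signs, and treat the other indices by (b) and (c). This defines $w_i(\omega)$ and $E_l(\omega)$ as functions of $x_1,\dots,x_n$. If $\omega$ lists the corrections made for $g$ in passes $0,\dots,l$, these agree with the objects of Step 2. Define
\[
S_l:=\sum_{\omega\text{ of depth }l}\exp\Big\{\sum_{i\in E_l(\omega)}\Big(\sigma_i-\frac12\Big)\Big\}\prod_{i\in\mathcal C(\omega)}\theta w_i(\omega).
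\]

Fix $\omega$. The exponential has mean at most one given the $x_i$. The state just before the correction at $i$ depends only on the observations corrected earlier, and $x_i$ is independent of them. So the conditional mean of $\theta w_i(\omega)$ given those observations is at most $\theta/M=\ell/n$. Consequently
\[
\E S_l\le\sum_\omega(\ell/n)^{|\mathcal C(\omega)|}=\{1+2(l+1)\ell/n\}^n\le e^{2(l+1)\ell}.
\]

For each $g$, the term of $S_l$ given by its own record shows that
\[
\sum_{i\in E_l}\Big(\sigma_i-\frac12\Big)\le\log(1+S_l)+\sum_{i\in\mathcal C:\,l(i)\le l}\log\frac1{\theta w_i}.
\]
Insert this into (\ref{split}). We have $\sum_{l\ge l(i)}t_l^2=\frac43t_{l(i)}^2$ and $\frac12+\frac43\log\frac1{\theta w_i}\le\frac43\log(e/\theta)\log(e/w_i)$. By (\ref{budget}), the supremum in (\ref{sym}) is therefore at most
\[
16M\ell\log(e/\theta)+M\sum_{l\ge0}4^{-l}\log(1+S_l).
\]
By Jensen's inequality the last term has mean at most $CM\ell$. Since $M\ell/n=\theta$, the proof is complete. \qed

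\section{Proofs of the lower bounds}

We call a function on $[0,1]$ even or odd according to its behavior under $z\mapsto1-z$. For $0<h\le1/2$, rescaling a fixed smooth function gives an odd $\phi=\phi_h$, supported in $[\frac12-h,\frac12+h]$, with
\[
\int\phi^2=1,\qquad I(\phi)\asymp h^{-\nu},\qquad\|\phi\|_\infty^2\lesssim1/h .
\]
The letter $U$, with any subscript, denotes a uniform variable on $[0,1]$, and $W$ is uniform on $[0,\frac12]$. For even $s$, a \emph{matched vector} is a uniformly random permutation of
\[
(U_1,1-U_1,\dots,U_{s/2},1-U_{s/2}).
\]
An odd function sums to zero over the coordinates of a matched vector. Random objects introduced below are independent unless stated otherwise, and signs are fair unless a mean is specified. The errors are standard normal and $c^*=0$.

\subsection{Proof of Theorem \ref{thm3}(ii)}

We treat the three terms of $s\rho^2$ separately.

\medskip
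\noindent{\bf The term $s\{s(\log d)/n\}^{2\nu}$.} For $s<4$ this term is $O(s\delta^2)$, so let $s\ge4$. Suppose that $s$ is even; otherwise use the construction for $s-1$. Choose $D=\lfloor d/s\rfloor$ disjoint blocks $T_1,\dots,T_D$ of $s$ coordinates, and let the remaining coordinates be independent and uniform. Let $G$ be an event of probability $1/s$, and let $w_1,\dots,w_D$ be random signs. On $G$, all coordinates in $T_b$ equal $\frac12+w_bW$. Off $G$, the blocks are independent matched vectors. All marginals are uniform.

Write centered functions as $g_j=e_j+o_j$, with $e_j$ even and $o_j$ odd. Two coordinates of one block are equal with probability $1/s$, are reflections of each other with probability $(1-1/s)/(s-1)=1/s$, and are otherwise independent. Thus $P(g_jg_{j'})=(2/s)\int e_je_{j'}$ for $j\ne j'$ in one block. For different blocks, $P(g_jg_{j'})=(1/s)\int e_je_{j'}$. Summing over the coordinates in the blocks,
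\[
\Big\|\sum_jg_j\Big\|_2^2=\sum_j\int o_j^2+\Big(1-\frac2s\Big)\sum_j\int e_j^2+\frac1s\int\Big(\sum_je_j\Big)^2+\frac1s\sum_b\int\Big(\sum_{j\in T_b}e_j\Big)^2 .
\]
Hence $\alpha(\{1,\dots,d\})\le2$, and $\beta(T)\le1+2(|T|-1)/s\le3$ for $1\le|T|\le s+1$.

Let $h=s(\log D)/(4n)$, so that $h\asymp s(\log d)/n\to0$. For a small constant $c_1$, the functions
\[
g^b:=c_1h^\nu\sum_{j\in T_b}\phi(z_j)=c_1h^\nu s\,w_b\,\phi(\tfrac12+W)1_G,\qquad1\le b\le D,
\]
satisfy (B1). They are orthogonal, with $\|g^b\|_2^2=c_1^2sh^{2\nu}$.

Let $N$ be the number of observations for which $G$ occurs and $W\le h$. Given the design, the vector $(g^b(\bm z_i))_i$ takes at most $2^N$ values as $b$ varies. Indices $b$ with the same vector give the same conditional law of the data. So any rule $\hat b$ satisfies
\[
\frac1D\sum_b\Prob_b(\hat b=b)\le\frac{\E2^N}D=\frac{(1+2h/s)^n}D\le D^{-1/2}.
\]
Let $g^{\hat b}$ be closest to a given estimator $\hat g$. We conclude that, for some $b$, $\|\hat g-g^b\|_2^2\ge c_1^2sh^{2\nu}/2$ with $\Prob_b$-probability at least $1-D^{-1/2}$.

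\medskip
\noindent{\bf The two terms in $s\delta^2$.} These bounds are due to \cite{RWY}; we recall the argument. Take the uniform design on $[0,1]^d$. Given orthonormal functions $\varphi_{a,b}$, $a\le p$, $b\le q$, with $q\ge2$, consider
\[
c_1\sqrt{(\log q)/n}\ \sum_{a=1}^p\varphi_{a,\omega_a},\qquad\omega\in\{1,\dots,q\}^p .
\]
The Gilbert--Varshamov bound gives $\exp(c_2p\log q)$ words $\omega$ at mutual Hamming distance at least $p/4$, with $c_2>0$ universal. The Kullback--Leibler divergences are at most $c_1^2p\log q$. If $c_1$ is small and $p\log q\to\infty$, Fano's inequality shows that the squared error is at least of order $p(\log q)/n$ with probability at least $1/2$ for some $\omega$.

First take $p=s$ and $q=\lfloor d/s\rfloor$, and let the $\varphi_{a,b}$ be $\phi_{1/2}$ applied to distinct coordinates. This gives $s(\log d)/n$. Next take $p=sm$ and $q=2$, with $m=\lceil n^{1/(2\nu+1)}\rceil$, and use $2m$ disjoint translates of $\phi_{1/(4m)}$ in each of $s$ coordinates. This gives $s\epsilon^2$. In both cases (B1) holds for small $c_1$. \qed

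\subsection{Proof of Theorem \ref{thm2}}

{\bf Step 1: parameters.} Choose $s=2^t\le k/16$ such that $s\log s\log d/(n\lambda^{1/\nu})$ tends to infinity, but so slowly that
\begin{equation}\label{slow}
s\log s\log d=o(n),\qquad s=o(n\lambda^{1/\nu}).
\end{equation}
This is possible because $\lambda\to0$, $d\to\infty$ and $\log d\lesssim n\lambda^{1/\nu}$. The last condition also gives $s\to\infty$. Put
\[
r=\lfloor\log_2(d/4)\rfloor,\qquad t_0=\min\{t,\lfloor(r-t)/2\rfloor\},\qquad h=\frac{st_0(r-t)}{128n}.
\]
Since $s\le d^{1-c}$, we have $r-t\asymp\log d$ and $t_0\asymp t$. Thus $h\to0$ and $\lambda/h^\nu\to0$. Choose $\eta\to0$ so slowly that $\eta^2s\to\infty$ and $\lambda/(\eta h^\nu)\to0$. Put $\tau^2=s(\lambda\vee\delta)^2/\eta$.

\medskip
\noindent{\bf Step 2: the model.} Reserve a block $T^*$ of $s$ coordinates, and a triple of coordinates for each $v\in\mathbb F_2^r$. The remaining coordinates are independent and uniform. Let $G$ be an event of probability $1/s$, let $w$ be a random sign, and let $\xi$ be uniform on $\mathbb F_2^r$.
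\begin{itemize}
\item On $G$, all coordinates in $T^*$ equal $\frac12+wW$, and $\chi_v$, $v\in\mathbb F_2^r$, are conditionally independent signs with mean $\eta w$.
\item Off $G$, the block $T^*$ is a matched vector, and $\chi_v=w(-1)^{v\cdot\xi}$.
\end{itemize}
In both cases the triple $v$ is a uniformly random permutation of $(U_v,1-U_v,\frac12+\chi_vW)$. All marginals are uniform, and almost surely $G$ can be read off from $\bm z$.

For a $t$-dimensional subspace $V\subset\mathbb F_2^r$, let $T_V$ be the union of the triples $v\in V$, so that $|T_V|=3s$. With $\Phi=\phi(\frac12+W)$, define
\[
g^*=\frac\tau{\sqrt s}\sum_{j\in T^*}\phi(z_j)=\tau\sqrt s\,w\Phi1_G,\qquad g^V=\frac\tau{\eta\sqrt s}\sum_{j\in T_V}\phi(z_j)=\frac{\tau\Phi}{\eta\sqrt s}\sum_{v\in V}\chi_v .
\]
Then $\|g^*\|_2^2=\tau^2$, $J(g^*)\asymp\tau^2h^{-2\nu}$ and $\lambda^2J(g^V)=o(\tau^2)$. If $\lambda\gtrsim\delta$, then $\|g^*\|_2^2+J(g^*)=o(s)$. We shall take $\hat T=T_{\hat V}$ for a data-dependent $\hat V$. The denominator in the theorem is then $(1+o(1))\tau^2$.

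\medskip
\noindent{\bf Step 3: $\alpha(T^*\cup T_V)\le4$.} The law of $\bm z$ is invariant under simultaneous reflection of all coordinates, so even and odd parts can be treated separately.

For centered even $e_j$, condition on everything except the $U$ variables. The expected conditional variance of $\sum_je_j$ is $\sum_{j<j'}\pi_{jj'}\int(e_j+e_{j'})^2$, where $\pi_{jj'}$ is the probability that $j,j'$ form a reflected pair. This probability is $1/3$ within a triple, $1/s$ within $T^*$, and zero otherwise. For any $m$ functions, $\sum_{j<j'}\int(e_j+e_{j'})^2\ge(m-2)\sum_j\int e_j^2$. Hence $\|\sum_je_j\|_2^2\ge\frac13\sum_j\int e_j^2$.

For odd $o_j$ we have $P(o_jo_{j'})=\Gamma_{jj'}\int o_jo_{j'}$, where $\Gamma_{jj}=1$. The off-diagonal entries of $\Gamma$ are $-1/3$ within a triple, $0$ within $T^*$, $\eta^2/(9s)$ between triples, and $\eta/(3s)$ between a triple and $T^*$. On the $4s$ coordinates in question, the smallest eigenvalue of $\Gamma$ is thus at least $\frac13-\frac43\eta$, which exceeds $\frac14$ for large $n$. This proves the claim and gives $\hat k\le16s\le k$.

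\medskip
\noindent{\bf Step 4: the selection rule.} Call $V$ \emph{hidden} if $g^V(\bm z_i)=0$ for every observation at which $G$ does not occur. Let $\hat V$ be the first hidden subspace in a fixed ordering, or the first subspace if none is hidden. We show by the second moment method, following \cite{BLLMR}, that a hidden subspace exists with probability tending to one.

Off $G$, $g^V$ vanishes unless $W\le h$ and $\xi\in V^\perp$. Put $q=2^{t_0}$ and $r_0=r-t+t_0$. Consider only $V=V_0\oplus\mathbb F_2^{t-t_0}$, where $V_0\subset\mathbb F_2^{r_0}$ has dimension $t_0$. Only those observations matter for which $W\le h$ and the last $t-t_0$ coordinates of $\xi$ vanish. Their number $N$ is binomial with mean $qt_0(r-t)/64\to\infty$. So $N\le qt_0(r-t)/32$ with probability tending to one. Condition on such a value of $N$. The first $r_0$ coordinates of the corresponding $\xi$ are independent uniform points of $\mathbb F_2^{r_0}$.

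Let $X$ count the $V_0$ for which $V_0^\perp$ contains none of these points. If $\dim(V_0\cap V_0')=i$, the probability that both are counted, divided by the product of the two probabilities, is
\[
\Big\{\frac{1-2/q+2^i/q^2}{(1-1/q)^2}\Big\}^N=\Big\{1+\frac{2^i-1}{(q-1)^2}\Big\}^N .
\]
This equals one for $i=0$. For $1\le i\le t_0$ it is at most $\exp(4N2^i/q^2)\le e^{i(r-t)/8}$, because $2^i/i\le q/t_0$. A union bound over linearly independent $i$-tuples in $V_0$ shows that the fraction of pairs with $\dim(V_0\cap V_0')\ge i$ is at most $2^{it_0}2^{-i(r_0-t_0)}\le2^{-i(r-t)/2}$. Therefore
\[
\frac{\E X^2}{(\E X)^2}\le1+\sum_{i\ge1}e^{-i(r-t)/5}\to1,
\]
and $\Prob(X=0)\to0$.

\medskip
\noindent{\bf Step 5: $\tilde g$ fits $g^*$ on the sample.} Let $\mathcal F$ be generated by the indicators of $G$ for all observations and by the design points at which $G$ does not occur. Then $\hat V$ is $\mathcal F$-measurable. On $G$,
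\[
g^V-g^*=\frac{\tau\Phi}{\eta\sqrt s}\sum_{v\in V}(\chi_v-\eta w),
\]
which has second moment at most $\tau^2/\eta^2$ given $G$. Hence
\[
\E\big[\|g^{\hat V}-g^*\|_{2,n}^2\,1\{\hat V\text{ is hidden}\}\big]\le\frac{\tau^2}{\eta^2s}=o(\tau^2).
\]
Since also $s\delta^2=o(\tau^2)$, Lemma \ref{lem:in} with $g=g^{\hat V}$ gives $\|\tilde g-g^*\|_{2,n}^2+\lambda^2J(\tilde g)=o_p(\tau^2)$. The variable $\|g^*\|_{2,n}^2/\tau^2$ has mean one and variance $O(s/(nh))=o(1)$. It follows that
\begin{equation}\label{corr}
P_n(\tilde gg^*)=(1+o_p(1))\tau^2 .
\end{equation}

\noindent{\bf Step 6: $\tilde g$ is large in the population.} Let $j$ be a coordinate in a triple. For $f_j\in\G$, direct calculation gives
\[
P(f_jg^*)=\frac{\eta\tau}{3\sqrt s}\int\phi f_j .
\]
Represent $\tilde g=\sum_{j\in\hat T}f_j$ with $\sum_j\|f_j\|_2^2\le4\|\tilde g\|_2^2$, as in (\ref{rep}). Then $|P(\tilde gg^*)|\le2\eta\tau\|\tilde g\|_2$.

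Let $D_j$ be the supremum of $|(P_n-P)(f_jg^*)|$ over $\|f_j\|_2^2+\lambda^2I(f_j)^2\le1$. It is the norm of a centered sample mean in a Hilbert space, so (\ref{sob}) gives $\E D_j^2\le C_\nu\tau^2/(n\lambda^{1/\nu})$. Because $g^*$ vanishes off $G$, $\E[D_j^2\mid\mathcal F]$ is the same for all coordinates $j$ in triples. Thus
\[
\E\sum_{j\in\hat T}D_j^2\le\frac{3C_\nu s\tau^2}{n\lambda^{1/\nu}}=o(\tau^2)
\]
by (\ref{slow}). By the Cauchy--Schwarz inequality and Step 5,
\[
P_n(\tilde gg^*)\le2\eta\tau\|\tilde g\|_2+o_p(\tau)\{4\|\tilde g\|_2^2+\lambda^2J(\tilde g)\}^{1/2}\le o_p(\tau)\|\tilde g\|_2+o_p(\tau^2).
\]
Together with (\ref{corr}), this forces $\|\tilde g\|_2/\tau\to\infty$ in probability. As $\|g^*\|_2=\tau$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm3}(i)}

Here $C$ depends only on $\nu$ and $\kappa$, and $\Var$ denotes variance under $P$. Put $g_j^\circ=g_j^*-\int g_j^*$. By (B1), $g^\circ\in\mathcal K$ and $\|g^\circ\|_*^2\le s$. Define the events
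\[
\Omega_l:=\{\|g^{(l)}-g^\circ\|_*\le2^{-l}\sqrt s\},
\]
and note that $\Omega_0$ always holds.

\begin{lemma}\label{lem:stage}
Condition on the stages before stage $l$. If $\Omega_l$ holds, then $\Omega_{l+1}$ fails with probability at most $C(L-l+1)^22^{-(L-l)/\nu}$.
\end{lemma}

\begin{proof}
We use the notation of stage $l$. The tuple $g^\circ-g^{(l)}$ has at most $2s$ nonzero components, so
\[
\sum_j|g_j^\circ-g_j^{(l)}|\le\sqrt2\,sr+2sr\le B .
\]
Hence Lemma \ref{lem:regret} applies to $g=(g^\circ-g^{(l)})/B$. By (\ref{sob}) and (B2), $|x_{tj}|^2\le M$ and $\E\langle v,x_{tj}\rangle^2\le2\kappa|v|^2$. Since $\psi(b)\psi(-b)=1+b^4/4\ge1$, we have $\log\psi(b)\ge-\log\psi(-b)\ge b-b^2/2$. Therefore
\[
\sum_ta_t\langle g-f_t,x_t\rangle\le\frac{3\ell}2+\frac12\sum_ta_t^2\Big\{\frac M\ell+\sum_j(p_j^*+p_{tj})\langle v_{tj},x_{tj}\rangle^2\Big\}.
\]
Put $\Delta_t=B(g-f_t)$ and $e_t=\E\langle\Delta_t,x_t\rangle^2=2\E\Var(\Delta_t)$. Then $a_t/\gamma$ equals $\langle\Delta_t,x_t\rangle$ plus an error which, given $x_t$ and the past, has mean zero and variance at most $2\kappa$. The state at time $t$ is independent of $x_t$. Taking expectations, and using $\ell\ge1$, we get
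\[
\frac\gamma B\sum_te_t\le\frac{3\ell}2+\gamma^2\sum_t\Big\{\frac32Me_t+\frac{\kappa M}\ell+4\kappa^2\Big\}.
\]
As $\gamma\le1/(3BM)$, the terms in $e_t$ on the right are at most half of the left side. Put $\Delta=g^\circ-\bar g=N^{-1}\sum_t\Delta_t$. By convexity and the choice of $\gamma$,
\begin{align*}
\E\Var(\Delta)&\le C\Big\{\frac{B^2M\ell}N+B\sqrt{\frac{M+\ell}N}\Big\}\\
&\le Csr^2\Big\{\frac{s\log d}{Nr^{1/\nu}}+\sqrt{\frac{r^{-1/\nu}+\log d}{Nr^2}}\Big\}\le Csr^2\,\frac nN\Big(\frac\rho r\Big)^{1/\nu}.
\end{align*}
The last step uses $r\ge\rho$, $s\log d\le n\rho^{1/\nu}$ and $r^{-1/\nu}+\log d\le2n\rho^2$. Now $\rho/r\le2^{-(L-l)}$, and $n/N\le C(L-l+1)^2$ for large $n$ because $L\le\log_2n$. By Markov's inequality, outside an event of the stated probability,
\begin{equation}\label{var}
\Var(\Delta)\le sr^2/(32\kappa^2).
\end{equation}

We pass from (\ref{var}) to the components by Maurey's sampling argument; see \cite{Oliveira} for this use of it. Write $\Delta-P\Delta=\sum_j\bar\Delta_j$, where the components are centered under $P$. Put $B'=\sum_j\|\bar\Delta_j\|_2$, so that $B'\le2\sqrt\kappa B$; we may assume $B'>0$. Draw $Ks$ indices independently with probabilities $\|\bar\Delta_j\|_2/B'$, and let $F=\sum_jF_j$ be the average of the corresponding functions $B'\bar\Delta_j/\|\bar\Delta_j\|_2$. With expectations over this draw, $\E F_j=\bar\Delta_j$ and $\E\|F\|_2^2\le\Var(\Delta)+B'^2/(Ks)$. Since $F$ has at most $Ks$ nonzero components, Jensen's inequality and (B3) give
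\[
\sum_j\|\bar\Delta_j\|_2^2\le\E\sum_j\|F_j\|_2^2\le\kappa\Big\{\Var(\Delta)+\frac{B'^2}{Ks}\Big\}.
\]
Using $q_j\ge1/\kappa$, (\ref{var}) and $K\ge2048\kappa^3$, we obtain
\[
\|\bar g-g^\circ\|_*^2\le\kappa\sum_j\|\bar\Delta_j\|_2^2\le\kappa^2\Var(\Delta)+\frac{64\kappa^3sr^2}K\le\frac{sr^2}{16}.
\]
Keeping the $s$ largest components at most doubles the distance to $g^\circ$, because $g^\circ$ has at most $s$ nonzero components. Projection onto $\mathcal K$ does not increase this distance. The candidate for $g^{(l+1)}$ is thus within $\sqrt s\,r/2$ of $g^\circ$. It is then within $2\sqrt s\,r$ of $g^{(l)}$, so it is accepted and $\Omega_{l+1}$ holds.
\end{proof}

Fix an integer $m$; note that $L\to\infty$. By Lemma \ref{lem:stage}, $\Omega_{L-m}$ holds with probability at least $1-C\sum_{i>m}(i+1)^22^{-i/\nu}$, which is close to one for large $m$. By the acceptance rule, the remaining stages move the iterate by at most $4\cdot2^{m-L}\sqrt s$ in total. Since $2^{-L}\le2\rho$, it follows that $\|g^{(L+1)}-g^\circ\|_*^2\lesssim_ps\rho^2$. By (B2) and (B3),
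\[
\|g^*_{T^*\setminus\hat T^0}\|_2^2\le\kappa^2\sum_{j\notin\hat T^0}\int(g_j^\circ)^2\le\kappa^2\|g^{(L+1)}-g^\circ\|_*^2\lesssim_ps\rho^2 .
\]
Moreover $|\hat T^0|\le s$, $\hat k\le2\kappa s$, $J(g^*)\le s$ and $\|g^*\|_2^2\le\kappa^2s$. Apply Theorem \ref{thm1}(ii) to the second half of the sample with $k=s$. Then $\mu\lesssim\rho\asymp\lambda$, and we obtain $\|\tilde g-g^*\|_2^2\lesssim_ps\rho^2$. The argument applies to every sequence of distributions in $\mathcal P(s)$, so the bound is uniform. \qed

\begin{thebibliography}{99}
\small
\bibitem{ANW} Agarwal, A., Negahban, S. and Wainwright, M.J. (2012). Stochastic optimization and sparse statistical recovery: optimal algorithms for high dimensions. \emph{Adv. Neural Inf. Process. Syst.} 25.
\bibitem{BC} Belloni, A. and Chernozhukov, V. (2013). Least squares after model selection in high-dimensional sparse models. \emph{Bernoulli} 19, 521--547.
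\bibitem{BLLMR} B\l asiok, J., Lopatto, P., Luh, K., Marcinek, J. and Rao, S. (2023). An improved lower bound for sparse reconstruction from subsampled Walsh matrices. \emph{Discrete Analysis} 2023:3.
\bibitem{BDJR} Brugiapaglia, S., Dirksen, S., Jung, H.C. and Rauhut, H. (2021). Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs. \emph{Appl. Comput. Harmon. Anal.} 53, 231--269.
\bibitem{BIK} Burstein, W., Iosevich, A. and Krause, B. (2026). Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.
\bibitem{Catoni} Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48, 1148--1185.
\bibitem{CBL} Cesa-Bianchi, N. and Lugosi, G. (2006). \emph{Prediction, Learning, and Games}. Cambridge University Press.
\bibitem{FGL} Ferrere, B., Gamboa, F. and Loubes, J.-M. (2026). Minimax additive regression under unknown dependent designs. arXiv:2609.39212.
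\bibitem{HKZ} Hsu, D., Kakade, S.M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17, no.\ 52.
\bibitem{JKT} Juditsky, A., Kulunchakov, A. and Tsyntseus, H. (2020). Sparse recovery by reduced variance stochastic approximation. arXiv:2006.06365.
\bibitem{Kato} Kato, K. (2012). Two-step estimation of high dimensional additive models. arXiv:1207.5313.
\bibitem{KY} Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. \emph{Ann. Statist.} 38, 3660--3695.
\bibitem{LRS} Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. \emph{Proc. 28th Conference on Learning Theory}.
\bibitem{MGB} Meier, L., van de Geer, S. and B\"uhlmann, P. (2009). High-dimensional additive modeling. \emph{Ann. Statist.} 37, 3779--3821.
\bibitem{Oliveira} Oliveira, R.I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 1175--1194.
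\bibitem{RWY} Raskutti, G., Wainwright, M.J. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} 13, 389--427.
\bibitem{RV} Rudelson, M. and Vershynin, R. (2007). Sampling from large matrices: an approach through geometric functional analysis. \emph{J. ACM} 54, Article 21.
\bibitem{SS} Suzuki, T. and Sugiyama, M. (2013). Fast learning rate of multiple kernel learning: trade-off between sparsity and smoothness. \emph{Ann. Statist.} 41, 1381--1405.
\bibitem{TZ} Tan, Z. and Zhang, C.-H. (2019). Doubly penalized estimation in additive regression with high-dimensional data. \emph{Ann. Statist.} 47, 2567--2600. Preprint version: arXiv:1704.07229.
\bibitem{Zink} Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. \emph{Proc. 20th International Conference on Machine Learning}.
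\end{thebibliography}

\end{document}
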